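\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Graphs with isomorphic Bell $k$-colouring graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Bell $k$-colouring graph} $\B_k(G)$ has a vertex for each partition of $V(G)$ into at most $k$ independent sets, two partitions being adjacent when they agree after deleting one vertex of $G$.

We classify all coincidences $\B_{k_1}(G_1)\cong\B_{k_2}(G_2)$ with $k_i>\chi(G_i)$. Up to universal vertices, $G_1$ and $G_2$ must be isomorphic, except for one sporadic pair and two explicit infinite families. This removes the maximum degree hypothesis from a theorem of Hearn and proves both of his conjectures. We also determine exactly when $\B_k(G)$ reveals that $k>\chi(G)$.
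\end{abstract}

\section{Introduction and main results}

Let $G$ be a finite graph with at least one vertex. The vertices of the \emph{Bell $k$-colouring graph} $\B_k(G)$ are the partitions of $V(G)$ into at most $k$ independent sets. Two distinct partitions are adjacent if they have the same restriction to $V(G)\setminus\{v\}$ for some $v$. For $k\ge|V(G)|$ we obtain the \emph{Bell colouring graph} $\B(G)$. A vertex of $G$ adjacent to all the others is \emph{universal}. If $v$ is universal then $\B_k(G)\cong\B_{k-1}(G-v)$, so such vertices can never be recovered.

Hearn~\cite{H} proved that $\B(G)$ determines $G$ up to universal vertices. He also proved that $\B_k(G)$ determines $G$ when $k>\chi(G)$ and $\Delta(G)<\frac19|V(G)|-\frac13$. His argument uses a $\chi(G)$-colouring whose classes all have size at least $4$. He conjectured that size $3$ suffices \cite[Conjecture~1.6]{H}, and that for $k>\chi(G)+1$ it is enough to exclude universal vertices \cite[Conjecture~1.7]{H}. We prove both conjectures.

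\begin{theorem}\label{thm:two}
For $i\in\{1,2\}$, let $G_i$ have no universal vertices and let $k_i>\chi(G_i)+1$. If $\B_{k_1}(G_1)\cong\B_{k_2}(G_2)$, then $G_1\cong G_2$.
\end{theorem}

\begin{theorem}\label{thm:three}
For $i\in\{1,2\}$, let $G_i$ have no universal vertices and at least one independent set of size $3$, and let $k_i>\chi(G_i)$. If $\B_{k_1}(G_1)\cong\B_{k_2}(G_2)$, then $G_1\cong G_2$.
\end{theorem}

Both results follow from a full classification. For a graph $\Lambda$ on $\{1,\dots,m\}$ and positive integers $a_1,\dots,a_m$, form the \emph{leaf extension} $\Lambda(a_1,\dots,a_m)$ by attaching $a_i$ new leaves to each vertex $i$. When $\Lambda$ is edgeless this is a \emph{star forest}, written $S(a_1,\dots,a_m)$. For $a,b\ge1$, form $D(a,b)$ from a path on four vertices by attaching $a$ leaves to one end and $b$ leaves to the other. We write $\comp G$ for the complement of $G$.

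\begin{theorem}\label{thm:main}
Let $G_1$ and $G_2$ be non-isomorphic graphs with no universal vertices, and let $k_i>\chi(G_i)$ for $i\in\{1,2\}$. Then $\B_{k_1}(G_1)\cong\B_{k_2}(G_2)$ if and only if, possibly after exchanging the indices, one of the following holds.
\begin{enumerate}
\item $\comp{G_1}\cong K_3$ and $\comp{G_2}\cong S(3)$, with $k_1=2$.
\item $\comp{G_1}\cong K_m(a_1,\dots,a_m)$ and $\comp{G_2}\cong S(a_1,\dots,a_m)$ for some $m\ge2$, with $k_1=\chi(G_1)+1$ and $k_2\ge|V(G_2)|$.
\item $\comp{G_1}\cong D(a,b)$ and $\comp{G_2}\cong S(a,b,1)$, with $k_1=\chi(G_1)+1$ and $k_2=\chi(G_2)+2$.
\end{enumerate}
\end{theorem}

In each case $k_1=\chi(G_1)+1$ and $G_2$ has no independent set of size $3$, so Theorems~\ref{thm:two} and~\ref{thm:three} follow. The first case and the smallest instance of the second are the examples of Rozho\v{n} and \v{S}\'amal reported in~\cite{H}; the first also appears in~\cite{AKM}. Once $G$ is known, the order of $\B_k(G)$ determines $\min\{k,|V(G)|\}$.

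Hearn also asked whether one can tell from $\B_k(G)$ if $k=\chi(G)$. Our last result lists the cases in which one cannot.

\begin{theorem}\label{thm:chi}
Let $G$ have no universal vertices and let $k>\chi(G)$. There is a graph $G'$ with $\B_k(G)\cong\B_{\chi(G')}(G')$ if and only if one of the following holds.
\begin{enumerate}
\item $\comp G$ is a leaf extension and $k=\chi(G)+1$.
\item $\comp G$ is a star forest and $k\ge|V(G)|$.
\item $\comp G\cong K_3$ and $k=2$.
\end{enumerate}
\end{theorem}

No graph is determined by $\B_{\chi(G)}(G)$, even up to universal vertices, because adding a component $K_2$ to $\comp G$ leaves this graph unchanged. Hence Theorems~\ref{thm:main} and~\ref{thm:chi} decide, for every pair $(G,k)$, whether $\B_k(G)$ determines $G$ up to universal vertices.

For labelled colourings, the reconstruction problem was solved for large $k$ by Hogan, Scott, Tamitegama and Tan~\cite{HSTT}, and for all $k>\chi(G)$ by Asgarli, Krehbiel and Levinson~\cite{AKL} and by Berthe et al.~\cite{BBH}. The idea of reading edges of $G$ from missing $4$-cycles comes from these papers. Asgarli, Krehbiel and MacLean~\cite{AKM} showed that $\B_3$ distinguishes trees, and that a multigraph version of $\B(G)$ determines $G$ up to universal vertices. The description of double edges below and the classification of cliques in Lemma~\ref{lem:clique} are due to them. Our double diamonds are a refinement of Hearn's double-closed pairs. All the facts we need are proved here.

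\section{Proof of Theorem~\ref{thm:main}}

Let $G$ have vertex set $V$, order $n$, chromatic number $\chi$ and no universal vertices. Then $\chi<n$, and we may assume $\chi\le k\le n$. Put $\B=\B_k(G)$, $H=\comp G$ and $\sigma=k-\chi$. Primed symbols refer to a second such pair $(G',k')$, and $\varphi:\B\to\B'$ is an isomorphism.

\emph{For elements of $V$, the words adjacent, neighbour, leaf, clique and component always refer to $H$.} Thus $H$ has no isolated vertices, and a \emph{partition} is a partition of $V$ into cliques. We write partitions as $uv|w$, showing only the relevant parts. A \emph{$j$-part} is a part of size $j$, and a \emph{singleton} is a vertex forming a $1$-part. A vertex \emph{can be added} to a part not containing it if it is adjacent to that whole part. A partition is \emph{optimal} if it has $\chi$ parts. Every part of an optimal partition contains a vertex that cannot be added to any other part. We write $N(X)$ and $N[X]$ for open and closed neighbourhoods in $\B$.

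Identify a partition with the set of pairs lying in a common part. Then $X$ and $Y$ are adjacent exactly when the symmetric difference $X\sd Y$ is a star. A centre $v$ of this star is a \emph{mover} of the edge $XY$. The vertex set of the star is the union of the parts containing $v$ in $X$ and in $Y$. An edge has two movers only if it has the form $\{uv,\ u|v\}$; we call such an edge \emph{double}. A \emph{line} of $v$ consists of all vertices of $\B$ with a given restriction to $V\setminus\{v\}$. Lines are cliques, and incident edges with a common mover lie in a line.

If $v$ is not a singleton of $P$, the \emph{split} $s_v$ is obtained from $P$ by making $v$ a singleton. The two vertices of a $2$-part $e$ give the same split $s_e$. For a clique $J$, obtain $P_J$ by removing the vertices of $J$ from their parts and making $J$ a part, with $P_\emptyset=P$.

Suppose $|P|<k$ and $A\in P$ has size $r\ge3$. The \emph{folded cube} with \emph{centre} $P$, \emph{support} $A$ and \emph{dimension} $r$ consists of the partitions obtained by dividing $A$ into two \emph{sides}, one of which may be empty. For such a partition $X$ and $J\subseteq A$, let $X^J$ be the result of moving each vertex of $J$ to the other side. Then $X\sd X^J$ is the complete bipartite graph between $J$ and $A\setminus J$. So the edges of the folded cube are the edges $XX^p$ with $p\in A$. Each has a unique mover and lies in no other folded cube. A folded cube of dimension $3$ is a $K_4$, which we call a \emph{tetrahedron}.

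\subsection{Proof overview}

In Subsection~\ref{sub:small} we find configurations which $\varphi$ must preserve. In Subsection~\ref{sub:root} we show that $H$ can be recovered once a suitable partition and its splits have been marked. The difficulty is that $\varphi$ need not preserve optimal partitions or splits. When $\B$ contains a double diamond, this can happen only inside components of $H$ that are stars or triangles (Subsection~\ref{sub:diamond}). When $\sigma=\sigma'=1$, a failure forces enough structure to compare $H$ and $H'$ directly (Subsections~\ref{sub:thick} and~\ref{sub:thin}). The remaining cases, which contain all the exceptions, are treated in Subsection~\ref{sub:end}.

\subsection{The structure of small subgraphs of $\B$}\label{sub:small}

In this subsection we allow $\sigma=0$ and $\sigma'=0$.

\begin{observation}\label{obs:common}
Let $Z$ be a common neighbour of distinct non-adjacent partitions $X$ and $Y$, and let $a$ and $b$ be movers of $XZ$ and $ZY$. Every pair of $X\sd Y$ contains $a$ or $b$. The data $X,Y,a,b$ determine every pair of $Z$ except $ab$, so they determine $Z$ unless $\{a,b\}$ is a union of parts of $Z$.
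\end{observation}

If $X\sd Y$ contains a path on five vertices, then $a$ and $b$ must be its second and fourth vertices, in some order. If $X\sd Y$ consists of two disjoint stars, they must be centres of these stars. In particular, let $s$ and $t$ be splits of different parts of $P$. Their common neighbours other than $P$ are:
\begin{itemize}
\item the partitions $P_{ab}$, where $ab\in E(H)$, $s=s_a$ and $t=s_b$;
\item the \emph{double split}, in which both splits are performed, if $|P|\le k-2$.
\end{itemize}

For a set $U\subseteq V$ of size $j$, a \emph{$j$-block} on $U$ consists of all vertices of $\B$ containing every part of a given partition of $V\setminus U$.

\begin{lemma}\label{lem:convex}
A block containing two distinct non-adjacent partitions contains all their common neighbours.
\end{lemma}
\begin{proof}
Use the notation of Observation~\ref{obs:common}. Since $X\sd Y$ lies inside $U$ and is not a star, we have $a,b\in U$. So $Z$ agrees with $X$ and $Y$ on every pair not contained in $U$.
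\end{proof}

A $3$-block is \emph{full} if it has five elements. It then consists of two non-adjacent \emph{poles} $uvw$ and $u|v|w$, and three \emph{middle} vertices adjacent to everything else in the block.

\begin{lemma}[cf.~\cite{AKM}]\label{lem:clique}
A triangle of $\B$ lies in a line or in a tetrahedron, but not both. A clique of $\B$ lies in a line or in a $3$-block containing a tetrahedron.
\end{lemma}
\begin{proof}
Suppose a triangle lies in no line. Its edges have disjoint sets of movers; choose movers $u,v,w$. Each pair changes an even number of times around the triangle, so all three stars lie in $\{u,v,w\}$. No edge is double, so the triangle lies in a tetrahedron. Conversely, the edges of a triangle in a tetrahedron have different unique movers.

Let $X$ be adjacent to all of such a triangle. If $X$ were outside its block, $X$ would lie on the lines of all three edges. An edge from $X$ to the triangle would then have two movers in $\{u,v,w\}$, putting $X$ in the block after all.

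Finally, a clique of order at least $3$ has a non-double edge. If all its triangles lie in lines, the unique line through this edge contains the clique.
\end{proof}

A \emph{square} is an induced $4$-cycle. Consecutive edges of a square share no mover. A square is \emph{regular} if each pair of opposite edges shares a mover.

\begin{lemma}\label{lem:square}
An irregular square lies in a $4$-block, and it
\begin{enumerate}
\item lies in a folded cube of dimension $4$, or
\item has the form $ab|c|d,\ bc|a|d,\ cd|a|b,\ da|b|c$, or
\item has the form $abc|d,\ ab|c|d,\ abd|c,\ ac|bd$.
\end{enumerate}
Any two of its opposite vertices have a third common neighbour, and the square lies in an induced $K_{2,3}$. Conversely, every induced $K_{2,3}$ contains an irregular square. Hence $\varphi$ maps each square lying in no $4$-block to a regular square.
\end{lemma}
\begin{proof}
Suppose two opposite edges share a mover $a$. The stars of the other two edges agree after deleting $a$, and are not thereby emptied. If they have no common centre, they must be $\{bd,ab\}$ and $\{bd,ad\}$ for some $b,d$. The square then lies in a $3$-block, which is impossible.

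So the edges of an irregular square have disjoint sets of movers. Choose movers $a,b,c,d$. Each pair lies in none or two of the four stars. These are therefore the stars of a graph $\Gamma$ on $\{a,b,c,d\}$ of minimum degree at least $2$. The square lies in a block on this set, where its partitions use only pairs of $\Gamma$.

If $\Gamma=K_4$, we have the first form, and the folded cube is a $K_{4,4}$. If $\Gamma=C_4$, we have the second form, with further common neighbours $ab|cd$ and $bc|da$. Otherwise $\Gamma$ lacks only one pair, say $cd$. The edges with movers $a$ and $b$ join divisions of $\{a,b,c,d\}$ into at most two parts, so at most one vertex of the square has three parts there. This forces the third form. The further common neighbours are $ad|bc$, which gives an induced $K_{2,3}$, and $ac|b|d$.

Now let an induced $K_{2,3}$ with classes $\{X,Y\}$ and $\{Z_1,Z_2,Z_3\}$ have only regular squares. Each edge shares a mover with two edges having disjoint sets of movers, so all six edges are double. Then $X\sd Y$ has two pairs, and each $Z_i$ differs from $X$ in just one of them, which is absurd. By Lemma~\ref{lem:convex}, every induced $K_{2,3}$ therefore lies in a $4$-block, and the last statement follows.
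\end{proof}

A \emph{cube} is a map from $\{0,1\}^\ell$ to $\B$ sending each $2$-face to a square. It is \emph{spanned} at the image of the origin by the images of the unit vectors.

\begin{lemma}\label{lem:cube}
In a cube whose faces are regular, the edges in any one direction have a common mover.
\end{lemma}
\begin{proof}
In any square, the edge opposite a double edge with movers $u,v$ changes the pair $uv$, because the other two edges do not.

We use induction on $\ell$, and may assume $\ell\ge3$. Fix a direction. If all its edges are double, they all have the same movers. Otherwise let an edge $g$ in this direction have the unique mover $u$. By induction, $u$ is a mover of every parallel edge, except possibly the antipodal edge $g^*$. Suppose it is not a mover of $g^*$. An edge opposite $g^*$ in a face is then double, with movers $u,v$ say, and $v$ is the unique mover of $g^*$. By induction again, all the parallel edges other than $g$ and $g^*$ have movers $u$ and $v$.

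So $g$ changes $uv$. Let $Y$ be its end in which $u$ and $v$ are apart. Since $g$ is not double, some $x$ shares a part with $u$ or $v$ in $Y$. Each of the other $\ell-1\ge2$ edges at $Y$ leads to a partition in which $u$ and $v$ are singletons, and has neither as a mover. These edges therefore share the mover $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:folded}
The map $\varphi$ sends each folded cube of dimension $r\ge4$ onto a folded cube. If $r\ge5$, there is a bijection between the supports under which $\varphi(X^J)=\varphi(X)^{J'}$, where $J'$ is the image of $J$.
\end{lemma}
\begin{proof}
For $r=4$ the image is an induced $K_{4,4}$. By Lemmas~\ref{lem:convex} and~\ref{lem:square} it lies in a block on some $\{a,b,c,d\}$. At each of its vertices, the four edges have the unique movers $a,b,c,d$. This is impossible at $a|b|c|d$. At $ab|c|d$ the neighbours would include $abc|d$, $abd|c$, and one of $ac|b|d$ and $ad|b|c$, and these are not independent. So the image consists of the eight divisions of $\{a,b,c,d\}$ into at most two parts.

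For $r\ge5$, the map $J\mapsto\varphi(P^J)$ is a cube $f:\mathbb Z_2^r\to\B'$ which identifies antipodal points and no others. Its faces are regular by Lemma~\ref{lem:square}. Let $v_1,\dots,v_r$ be the distinct movers given by Lemma~\ref{lem:cube}. For any other vertex $z$, whether $v_iz\in f(\xi)$ depends only on $\xi_i$. By antipodal symmetry it is constant, and since $v_i$ moves it never holds. Likewise, whether $v_iv_j\in f(\xi)$ depends only on $\xi_i+\xi_j$, and it holds for at most one value of this sum.

Call $i$ and $j$ related if $v_i$ and $v_j$ sometimes share a part. This relation is transitive, as $\xi_i+\xi_j$ and $\xi_j+\xi_h$ can be prescribed independently. Changing all coordinates in one class preserves $f$, so there is only one class. After a translation, all the $v_i$ form one part of $f(0)$. Then $v_iv_j\in f(\xi)$ exactly when $\xi_i=\xi_j$, as required.
\end{proof}

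A \emph{diamond} is an induced $K_4$ minus an edge. Its non-adjacent vertices are its \emph{tips}, and the edge joining the other two is its \emph{spine}. A diamond is \emph{double} if its spine is double.

Consider a double edge $\{uv,\ u|v\}$. By Lemma~\ref{lem:clique}, the tips of a diamond with this spine are obtained from $u|v$ by adding $u$ to a part $C$, and by adding $v$ to a part $D$, where $C$ and $D$ avoid $u$ and $v$. Two such moves give a diamond unless $C$ and $D$ are the same $1$-part. Performing both gives the \emph{base} of the diamond. The base has at most $k-2$ parts, and fewer parts than any vertex of the diamond.

\begin{lemma}\label{lem:diamond}
The map $\varphi$ preserves double diamonds, their bases, and full blocks.
\end{lemma}
\begin{proof}
Consider a diamond with tips $Q_1,Q_2$. Call a vertex $X$ outside it a \emph{witness} if $X$ is adjacent to neither end of the spine and, for some end $R$ of the spine, the common neighbours of $X$ and $R$ are exactly $Q_1$ and $Q_2$. The square $XQ_1RQ_2$ is then regular by Lemma~\ref{lem:square}.

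The base of a double diamond is a witness with $R=u|v$. Indeed, $R$ has two more parts than the base, so a common neighbour must be a split of the base refined by $R$, and only the tips qualify. By regularity and Observation~\ref{obs:common}, there is no other witness.

Suppose a diamond with a witness $X$ has a spine with unique mover $u$. By Lemma~\ref{lem:clique}, one tip $Q_1$ lies with the spine in a tetrahedron, with support $\{u,v,w\}$ say, and $Q_2$ lies on the line of the spine. The tip $Q_2$ is outside the $3$-block, since otherwise $X$ would be a middle vertex by Lemma~\ref{lem:convex}. The edges $XQ_1$ and $RQ_2$ share a mover. If this is $u$, then $Q_1^u$ is a third common neighbour of $X$ and $R$. Otherwise, without loss of generality,
\[
R=u|vw|c,\qquad Q_2=uc|vw,\qquad Q_1=uv|w|c,\qquad X=uvc|w,
\]
and $vc|u|w$ is a third common neighbour. So only double diamonds have witnesses, which proves the first two claims.

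The middle edges of a full block are non-double spines, and hence so are their images. Suppose the image of the middle triangle lies in a line. One of the two $4$-cliques containing it does not, and so lies in a $3$-block. But a triangle in a $3$-block that lies in a line has a double edge. So the triangle lies in a tetrahedron, and all five vertices lie in its block by Lemma~\ref{lem:clique}.
\end{proof}

\begin{lemma}\label{lem:tetra}
Suppose $\sigma=1$ and $H\not\cong K_3$. If $\sigma'=1$ or $\B'$ has no diamonds, then $\varphi$ maps tetrahedra to tetrahedra.
\end{lemma}
\begin{proof}
Let $T$ be a tetrahedron with centre $P$ and support $A=\{u,v,w\}$. Then $P$ is optimal and $T$ is a maximal clique. Since $\B'$ has no full blocks, we need only exclude that $\varphi(T)$ is a line, of $z$ say. Its four vertices arise from one partition of $V'\setminus\{z\}$ by placing $z$ in four \emph{positions}, each a part or $\emptyset$.

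Suppose a vertex of $A$, say $u$, can be added to another part. The two disjoint edges of $T$ with mover $u$ are then spines of diamonds. So $\sigma'=1$, and their images are non-double spines, and thus edges of tetrahedra. On a line, such an edge joins positions $\{a\}$ and $\{b\}$, or positions $\emptyset$ and $\{a,b\}$, where $ab\in E(H')$. One of our two edges is of the first kind. Merging its $\{a\}$ and $\{b\}$ in the centre of the other tetrahedron gives a partition with $k'-2$ parts, a contradiction.

Otherwise no singleton has a neighbour in $A$. As $H\not\cong K_3$, some $x\notin A$ is not a singleton. Obtain $Y=\varphi(s_x)$ from $\varphi(P)$ by moving a vertex $y\ne z$. Ignoring $z$, this moves $y$ to $D$, a part or $\emptyset$. For each position other than $D$, the same move is available and gives a vertex of the line of $z$ through $Y$. The results are distinct unless $\{y\}$ and $\emptyset$ are both positions. In that case only these two results coincide, and the move is available in all four positions, because $D\ne\emptyset$ and $yz\in E(H')$.

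Either way, there are two vertices of $T\setminus\{P\}$, say $s_u$ and $s_v$, and adjacent vertices $Y_u,Y_v\neq P$, such that $Y_u\in N(s_x)\cap N(s_u)$ and $Y_v\in N(s_x)\cap N(s_v)$. But then $Y_u=P_{au}$ and $Y_v=P_{bv}$ with $a,b\notin A$. These differ in the disjoint pairs $au$ and $vw$, a contradiction.
\end{proof}

Two non-adjacent vertices of $N(X)$ \emph{clash} if $X$ is their only common neighbour. A vertex $Q\in N(X)$ \emph{retracts to} $X$ if every neighbour of $Q$ outside $N[X]$ has a second neighbour in $N(X)$. Both notions are preserved by $\varphi$.

\begin{lemma}\label{lem:retract}
The following statements hold.
\begin{enumerate}
\item If $|P|=k-1$, the split of any $2$-part of $P$ retracts to $P$.
\item Let $\{x,y\}\in X$, where $x$ and $y$ have no common neighbour, and obtain $Q$ by adding $x$ to another part. Suppose $y$ has a neighbour $p\ne x$ which is not a singleton of $X$. Obtain $Z$ from $Q$ by adding $p$ to $\{y\}$. Then $Z\notin N[X]$, and $Q$ is its only neighbour in $N(X)$. In particular, $Q$ does not retract to $X$.
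\end{enumerate}
\end{lemma}
\begin{proof}
A neighbour of $s_e$ outside $N[P]$ is obtained by adding some $x\notin e$ to a part. If this part avoids $e$, the same move at $P$ gives a second neighbour. Otherwise $x$ is not a singleton, and $s_x$ is a second neighbour.

For the second statement, $X\sd Z$ contains a path on five vertices with interior $x,y,p$. By Observation~\ref{obs:common}, a second common neighbour would have $x,y,p$ in one part.
\end{proof}

\subsection{The structure of $\B$ near a reduced partition}\label{sub:root}

Call $P$ \emph{reduced} if no singleton, and at most one vertex of each $2$-part, can be added to another part. Optimal partitions are reduced. A neighbour of a reduced partition is either a split or a \emph{transfer}, which adds a non-singleton $u$ to another part, its \emph{target}. A transfer whose target is a $1$-part is a \emph{slide}. A reduced partition is the centre of every tetrahedron containing it. So by Lemma~\ref{lem:clique}, the only split adjacent to a transfer of $u$ is $s_u$, and two splits are adjacent exactly when they come from the same $3$-part.

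\begin{lemma}\label{lem:root}
Let $P$ be reduced, and let $\C$ be an induced subgraph of $\B(G)$ of one of the following kinds.
\begin{enumerate}
\item[(I)] $\C=\B_{|P|+1}(G)$.
\item[(II)] $\C$ contains all partitions within distance $2$ of $P$ in $\B(G)$. It also contains all partitions with at most $|P|+1$ parts that agree with $P$ on the star and triangle components of $H$.
\end{enumerate}
Then $H$ is determined up to isomorphism by the kind of $\C$ and the abstract graph $\C$, with $P$, its splits, and the folded cubes of dimension at least $4$ marked.
\end{lemma}
\begin{proof}
Write $\R(X,Y)$ for the set of common neighbours of $X$ and $Y$ in $\C$ outside $N[P]$.

\textbf{Step 1: the non-singleton parts.} The $3$-parts correspond to triangles of splits. The larger parts correspond to marked folded cubes through $P$ in which all neighbours of $P$ are splits. Each remaining split corresponds to a $2$-part.

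\textbf{Step 2: the edges between these parts.} Let $s,t$ be splits of different parts. The edges $ab$ with $s=s_a$ and $t=s_b$ are \emph{represented} by the vertices $P_{ab}\in\R(s,t)$. In kind (II) there is one further member, the double split. So we know the number of these edges.

If there are at least two, we can identify the double split as the only member that is adjacent to all the others and has just two neighbours in $N(P)$. Indeed, two members $P_{ab}$ are adjacent only when their edges share an end, and the transfer of that end is then a third neighbour of both. If there is exactly one edge, we regard every member of $\R(s,t)$ as a representative of it.

\textbf{Step 3: the singletons.} Let $Q$ transfer $u$ to $C$. If $|C|\ge3$, the edge $Qs_u$ lies in a marked folded cube. If $|C|=2$, it is the spine of a diamond with tip $P$. If $C=\{w\}$, it is double, and it is not a spine because $w$ cannot be added to any part of $s_u$ other than $\{u\}$. So we can recognise the slides. These correspond to the edges of $H$ at singletons.

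Let $Q_1$ slide $u$ to $\{w_1\}$ and let $Q_2\neq Q_1$ slide $x$ to $\{w_2\}$. If $s_u=s_x$, then $u=x$ and $w_1\ne w_2$. Otherwise we claim that $w_1=w_2$ exactly when some member of $\R(Q_1,s_x)$ is adjacent to some member of $\R(Q_2,s_u)$. If $w_1=w_2=w$, take $uw|x$ and $xw|u$. If $w_1\ne w_2$, each member of $\R(Q_1,s_x)$ contains the pair $uw_1$, since $P$ is reduced, and has $w_2$ as a singleton by Lemma~\ref{lem:convex}. By symmetry it differs from each member of $\R(Q_2,s_u)$ in both $uw_1$ and $xw_2$. This proves the claim. As $H$ has no isolated vertices, we have found all the singletons.

\textbf{Step 4: the ends of a $2$-part.} Let $e=\{u,v\}\in P$. It remains to decide whether two given edges of $H$ leaving $e$ use different ends of $e$. Two edges to singletons use the same end. There are three other cases.

Suppose one edge corresponds to a slide $Q$ of $u$, and the other is represented in $\R(s_e,t)$. The set $\R(Q,t)$ has one member, obtained by performing both moves. It is adjacent to the double split and to representatives $P_{ux}$, but not to representatives $P_{vx}$. So the ends differ exactly when some representative is not adjacent to it.

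Suppose both edges are represented in the same set $\R(s_e,t)$. They use the same end $a$ of $e$ exactly when their representatives have a common neighbour in $N(P)\cap N(s_e)$. This common neighbour is the transfer of $a$ to the $2$-part split by $t$. For the converse, no transfer of $u$ is adjacent to any $P_{vx}$, and vice versa.

Finally, suppose the edges are represented in $\R(s_e,t_1)$ and $\R(s_e,t_2)$ with $t_1\ne t_2$. We claim that the ends differ exactly when some non-adjacent representatives $R_1,R_2$ have a common neighbour $Z$ with no neighbour in $N[t_1]\cap N[t_2]$. For $R_1=P_{ux}$ and $R_2=P_{vy}$, take $Z=ux|vy$. It lies in $\C$, and differs from each member of $N[t_1]\cap N[t_2]$ in both $ux$ and $vy$. If the ends are the same, we may assume that $v$ is a singleton of $R_1$ and $R_2$, and hence of any common neighbour $Z$ by Lemma~\ref{lem:convex}. Adding $u$ to $\{v\}$ turns $R_i$ into $t_i$, and so turns $Z$ into a member of $N[t_1]\cap N[t_2]$. This proves the claim, and $H$ is determined.
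\end{proof}

\subsection{The case where $\B$ contains a double diamond}\label{sub:diamond}

\begin{lemma}\label{lem:exists}
The graph $\B$ contains a double diamond if and only if $\sigma\ge2$ and some component of $H$ is neither a star nor a triangle. In this case some double diamond has an optimal base.
\end{lemma}
\begin{proof}
A double diamond requires $\sigma\ge2$ and a path on four vertices in $H$. Conversely, let $\sigma\ge2$. Call an edge $uv$ of $H$ \emph{useful} for a partition $P$ if neither end is a singleton and it lies in no part of size at most $3$. If $|P|\le k-2$, then $s_u$ and $s_v$ are the tips of a double diamond with base $P$.

Suppose no optimal partition has a useful edge, and let $P$ be optimal. Its parts have size at most $3$, and no edge joins two non-singleton parts. Let a singleton $w$ have a neighbour $u$, and slide $u$ to $\{w\}$. The result has no useful edge, so $u$ was in a $2$-part and $w$ is a leaf. Since $P$ is reduced, every component is a star or a triangle.
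\end{proof}

\begin{lemma}\label{lem:case1}
If $\B$ contains a double diamond, then $H\cong H'$.
\end{lemma}
\begin{proof}
Let $P$ be an optimal base and put $P'=\varphi(P)$. By Lemma~\ref{lem:diamond}, $|P'|\le k'-2$. Call a partition \emph{high} if it lies in a double diamond or is a middle vertex of a full block. This property is preserved by $\varphi$, and optimal partitions do not have it. So $P'$ is not high.

Suppose a singleton $w$ of $P'$ can be added to a part $C$. Then $|C|\ne2$, as $P'$ is not a middle vertex. If $w$ had a neighbour $x$ in a non-singleton part $A$, then in $s_x$ we could add $x$ to $A\setminus\{x\}$ and $w$ to $C\setminus\{x\}$. This would give a double diamond with tip $P'$. So all neighbours of $w$ are singletons. Repeating the argument, the whole component of $w$ consists of singletons. It has no path on four vertices, since $P'$ is not on the spine of a double diamond, so it is a star or a triangle. Furthermore, if both vertices of a $2$-part could be added to other parts, $P'$ would be high. Thus $P'$ is reduced, except that some star or triangle components may consist of singletons.

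Every split of $P'$ outside the star components is high. This is clear for a split of a $3$-part, and for a split at an end of a useful edge. The only other possibility is $s_e$, where a vertex $u$ of the $2$-part $e$ has a singleton neighbour $w$ with a further neighbour $x$. Here $x$ lies in another non-singleton part $A$. After splitting both $e$ and $x$, we can add $x$ to $A\setminus\{x\}$ and $w$ to $\{u\}$, which gives a double diamond with tip $s_e$. All transfers of $P$ are optimal, so the preimages of these high splits are splits of $P$.

The graph $\B(G')$ is a Cartesian product with one factor for each component of $H'$. We define an automorphism $\theta$ of it factor by factor. For a triangle component consisting of singletons of $P'$, exchange the two poles. For a star component the factor is complete, and its moves form a component of $N(P')$. This component contains the image of some split of $P$; permute the factor so that this image becomes the partition of the star into singletons. Leave the other factors alone.

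Now $\theta(P')$ is reduced, and each of its splits is the image under $\theta\varphi$ of a split of $P$. A component of the neighbourhood of a reduced partition contains three splits if it comes from a $3$-part, and one otherwise. Full blocks are preserved, so $\theta\varphi$ gives a bijection between the two sets of splits. It preserves folded cubes of dimension at least $4$ by Lemma~\ref{lem:folded}. Both $\B$ at $P$ and $\theta(\B')$ at $\theta(P')$ are of kind (II), so Lemma~\ref{lem:root} applies.
\end{proof}

\subsection{The case where $\sigma=\sigma'=1$ and there are folded cubes}\label{sub:thick}

\begin{lemma}\label{lem:case2}
Suppose $\sigma=\sigma'=1$, neither $H$ nor $H'$ is $K_3$, and $\B$ contains a folded cube. Then $H\cong H'$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:folded} and~\ref{lem:tetra}, $\varphi$ gives a bijection between folded cubes. Their centres are optimal. Call those of maximum dimension \emph{large}. Let $F$ be large, with centre $P$ and support $A$, and let $P'$ be the centre of $\varphi(F)$. By maximality, no vertex can be added to $A$.

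Let $X\in F$. Suppose that $X=P$, or that each singleton of $P$ has at most one neighbour in $A$. Then the neighbours of $X$ outside $F$ are of three types.
\begin{itemize}
\item \emph{Type 1:} a vertex of $A$ is added to a part outside $A$.
\item \emph{Type 2:} a non-singleton outside $A$ is added to a part outside $A$.
\item \emph{Type 3:} a non-singleton outside $A$ moves to a side of $X$. For $X=P$, these are the splits of the other parts.
\end{itemize}
Type 1 is characterised by having a second neighbour in $F$. A neighbour $Y$ of type 2 lies in a \emph{parallel} folded cube with support $A$. For each $p\in A$, this contains a vertex completing a square with $Y,X,X^p$. Conversely, suppose $Y$ has type 2 or 3 and lies in a folded cube with the latter property. The squares involve at least five vertices of $H$, so are regular. The support therefore contains $A$, and equals $A$ by maximality. This forces type 2. So $\varphi$ preserves types and parallel folded cubes whenever this description applies in both graphs.

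In particular, if $\varphi(P)=P'$, then splits correspond to splits and Lemma~\ref{lem:root} finishes the proof. We may therefore assume that no large folded cube has its centre mapped to a centre. This assumption is symmetric in the two graphs.

\textbf{Claim 1:} \emph{No other folded cube meets $F$.}

Suppose $Y\in F\cap F_2$, where $F_2\neq F$ has support $A_2$, and put $J=A\cap A_2$. If $Y$ is optimal, it is the centre of both, and $J=\emptyset$. Otherwise each support is a union of two parts of $Y$. The supports meet because $\sigma=1$, so $J$ is a side of $Y$. In both cases $P=Y^J$.

By Lemma~\ref{lem:clique}, we have $p\in J$ exactly when $Y^p$ is adjacent to a neighbour of $Y$ in $F_2$. So $\varphi$ respects $J$. Hence $\varphi(P)=P'$, directly if $|J|\in\{0,1,|A|-1\}$ and by Lemma~\ref{lem:folded} if $|A|\ge5$.

This leaves $|A|=4$ and $J=\{p,q\}$. An edge of $F$ then lies in a triangle exactly when its mover can be added to a part outside $A$. This holds for $p$ and $q$, but not for all of $A$. So $P$ is the only vertex of $F\setminus\{Y\}$ joined to both $Y^p$ and $Y^q$ by edges lying in triangles. Again $\varphi(P)=P'$. This contradiction proves the claim.

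Claim 1 holds for all large folded cubes of both graphs. It implies that the other parts of $P$ have size at most $2$, and that each singleton has at most one neighbour in $A$. Also, no vertex can be added to a $2$-part. For a vertex of $A$ this would give another folded cube meeting $F$, and for any other vertex it would give one meeting a parallel of $F$. Put $X=\varphi^{-1}(P')$, and let $A_1,A_2\ne\emptyset$ be its sides.

\textbf{Claim 2:} \emph{Each $2$-part of $P$ can be written as $\{x,y\}$, where $x$ can be added to exactly one side of $X$, and $y$ has no neighbour in $A$ or in another $2$-part.}

The type 3 neighbours of $X$ correspond to the splits of the $2$-parts of $P'$, so they retract to $X$. Let one of them move $x$ out of $\{x,y\}$. By Lemma~\ref{lem:retract}, every neighbour $p\ne x$ of $y$ is a singleton of $X$. If $p\in A$, then adding $y$ to $\{p\}$ is also of type 3, while $x$ is adjacent to the other side, which has at least two vertices. This contradicts Lemma~\ref{lem:retract}. So each $2$-part gives at most one type 3 neighbour, and $P'$ has at most as many $2$-parts as $P$. By symmetry equality holds, and the claim follows.

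We keep the notation $\{x,y\}$ for the $2$-parts.

\textbf{Claim 3:} \emph{Vertices $x_1,x_2$ that can be added to different sides are adjacent. If $\{p\}$ is a side, then no singleton of $P$ is adjacent to both $p$ and a vertex $y$.}

For $Y\in F\cup\varphi(F)$, let $c(Y)$ count the clashing pairs in $N(Y)$ of types $(1,2)$ or $(3,3)$. By Claim 2, the moves of each type at $P$ correspond naturally to those at $X$. At $P$, a pair of types $(1,2)$ clashes exactly when the targets coincide and the movers are non-adjacent. A pair of types $(3,3)$ clashes exactly when the two vertices $x$ are non-adjacent. In all other cases the corresponding moves at $X$ can be performed together. So $c(X)\le c(P)$, and by symmetry
\[
c(X)\le c(P)=c(\varphi(P))\le c(P')=c(X).
\]
Thus pairs that clash at $P$ also clash at $X$. Moves to different sides do not clash at $X$, which gives the first statement. If a singleton $w$ violated the second, the moves of $p$ and $y$ to $\{w\}$ would clash at $P$, but would have the common neighbour $pw|x|y$ at $X$.

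\textbf{Claim 4:} \emph{The vertices $y$ and the singletons of $P$ are leaves.}

Let a singleton $w$ have a neighbour $z$ in a $2$-part $\{x,y\}$. Sliding $z$ to $\{w\}$ gives a parallel folded cube $F_2$. The centre of $\varphi(F_2)$ is adjacent to $P'$, so its preimage is adjacent to $X$ and has sides $A_1,A_2$. Apply Claims 1 and 2 to $F_2$.

Suppose $z=y$. Then $x$ has become a singleton, so the side to which it can be added is some $\{p\}$. Also $w$ can be added to a side. This side must be $\{p\}$, as $w$ has at most one neighbour in $A$, contrary to Claim 3. So $z=x$, and Claim 2 for $\{x,w\}$ shows that $w$ is a leaf. The claim follows.

Let $L$ be the set of these leaves. It is an independent set of size $k-2$. A vertex of $\B$ is therefore described by assigning to each vertex of $V\setminus L$ either a neighbour in $L$ or one of two colours, so that both colour classes are cliques. The description is unique up to exchanging the colours. Edges of $\B$ correspond to changing one assignment.

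Let $U$ consist of $A_1$ and the vertices $x$ that can be added to $A_2$. By Claim 3, every vertex of $U$ is adjacent to every vertex of $V\setminus(L\cup U)$. Exchanging the colours on $U$ alone thus defines an automorphism $\theta$ of $\B$, and $\theta(P)=X$. Now $\varphi\theta$ maps $F$ to $\varphi(F)$ and $P$ to $P'$, which is the case already settled.
\end{proof}

\subsection{The case where $\sigma=\sigma'=1$ and there are no folded cubes}\label{sub:thin}

Suppose $\sigma=1$ and $\B$ has no folded cubes. Then all parts of optimal partitions have size at most $2$. Let $P$ be optimal. No vertex can be added to a $2$-part, and no singleton lies in a triangle of $H$. The graph on $N(P)$ is a disjoint union of $n-\chi$ cliques $N_e$, one for each $2$-part $e$. Here $N_e$ consists of $s_e$ and the slides of one vertex of $e$. By Observation~\ref{obs:common}:
\begin{itemize}
\item two splits clash exactly when no edge joins their parts;
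\item two slides clash exactly when they have the same target;
\item a split and a slide never clash.
\end{itemize}
Let $Q$ slide $u$ out of $\{u,v\}$. The neighbours of $Q$ outside $N[P]$ are splits and slides of the other $2$-parts. All of these moves are available at $P$, except slides to $\{v\}$. With Lemma~\ref{lem:retract}, this gives the following.

\begin{observation}\label{obs:slide}
A neighbour of $Q$ outside $N[P]$ has no second neighbour in $N(P)$ exactly when it is a slide to $\{v\}$. In particular, $Q$ retracts to $P$ exactly when $v$ is a leaf.
\end{observation}

In the three lemmas of this subsection, we assume that $\sigma=\sigma'=1$ and that neither $\B$ nor $\B'$ has a folded cube.

\begin{lemma}\label{lem:optimal}
If $P$ and $P'=\varphi(P)$ are both optimal, then $H\cong H'$.
\end{lemma}
\begin{proof}
Write $\varphi(N_e)=N_{e'}$. Call $e$ \emph{switched} if $\varphi(s_e)$ is a slide. By Lemma~\ref{lem:root}, we may assume that some $2$-part $f$ is switched. Splits retract, so by Observation~\ref{obs:slide} every switched part contains a leaf. Write $f=\{x,y\}$ with $y$ a leaf.

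Suppose that some $2$-part $e=\{u,v\}$ contains no leaf. Then $\varphi(s_e)$ is a split, and does not clash with $\varphi(s_f)$. So we may assume $ux\in E(H)$. Let $R=P_{ux}$. Then $\varphi(R)$ is obtained from the optimal partition $\varphi(s_f)$ by splitting $e'$. Hence $R$ retracts to $s_f$. Let $p\ne u$ be a neighbour of $v$. By Lemma~\ref{lem:retract}, $p$ is a singleton of $s_f$. It is neither $x$ nor $y$, so it is a singleton of $P$.

Let $Q$ be the slide of $v$ to $\{p\}$, and let $Z=ux|vp|y$. Then $Z$ is adjacent to $R$, and $Q$ is its only neighbour in $N(P)$. The vertex $\varphi(Q)$ slides some $v'$ out of $e'=\{u',v'\}$ to some $\{w'\}$. By Observation~\ref{obs:slide}, $\varphi(Z)$ is obtained from it by sliding some $q'$ to $\{u'\}$. So $\varphi(Z)$ and $\varphi(R)$ differ in the disjoint pairs $v'w'$ and $q'u'$, a contradiction.

Thus each $2$-part $e$ consists of a leaf and another vertex $u_e$. By symmetry the same holds for $P'$. Since no singleton lies in a triangle, $u_e$ and $u_g$ are non-adjacent exactly when some member of $N_e$ clashes with some member of $N_g$. This determines the graph $\Lambda$ induced on the vertices $u_e$, without knowledge of the splits.

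For each component of the graph of clashes on $N(P)$, record the set of $u_e$ for which it meets $N_e$. The resulting multiset consists of the vertex sets of the components of $\comp\Lambda$ and the neighbourhoods of the singletons. So the latter are determined too, and $H\cong H'$.
\end{proof}

Call $(G,k)$ \emph{tame} if $\sigma=1$, the graph $\B$ has no folded cubes and no irregular squares, and all singletons of optimal partitions are leaves. For an optimal partition $P$ of a tame pair, the following hold. At most one edge joins any two $2$-parts, since two edges would give an irregular square. The partner of a vertex with a slide is a leaf. Every neighbour of $P$ retracts to $P$, and only splits can clash.

We use the following configuration to establish tameness. Let a singleton $w$ of an optimal partition $P$ have two neighbours $u$ and $x$. Let $Q_u,Q_x$ be their slides to $\{w\}$, and let $R_u=uw|x$ and $R_x=xw|u$. Then
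\begin{equation}\label{eq:config}
\begin{gathered}
Ps_uQ_u\ \text{ and }\ Ps_xQ_x\ \text{ are triangles, and}\\
PQ_uR_us_x,\quad s_uQ_uR_uR_x,\quad s_xQ_xR_xR_u\quad\text{are squares.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:tame}
If $\varphi$ maps no optimal partition to an optimal partition, then both pairs are tame.
\end{lemma}
\begin{proof}
An irregular square must have the second form in Lemma~\ref{lem:square}, and its four vertices of $H$ must induce a $4$-cycle. Its block consists of the square and two optimal partitions, which are the only vertices of degree $2$ in the block. The block is obtained from an induced $K_{2,3}$ by adding a common neighbour of two non-adjacent vertices. By Lemmas~\ref{lem:convex} and~\ref{lem:square}, $\varphi$ maps it onto a block of the same form, contrary to the hypothesis. So all squares in both graphs are regular.

Suppose configuration~\eqref{eq:config} occurs, and denote images by primes. Then $|P'|=k'$. The two triangles map into lines of distinct vertices $a$ and $b$. The edge $s_u'Q_u'$ is not double. Otherwise $a$ would be a singleton at one of its ends, which would then have more parts than $P'$. Likewise $s_x'Q_x'$ is not double.

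The last two squares now show that both $a$ and $b$ are movers of $R_u'R_x'$. So neither is a mover of $Q_u'R_u'$ or of $s_x'R_u'$. The first square then shows that $P'Q_u'$ and $P's_x'$ are double. They merge disjoint pairs of singletons of $P'$, and performing both gives $k'-2$ parts, a contradiction. The same argument applies to $\varphi^{-1}$.
\end{proof}

For a tame pair, suppose the splits of $2$-parts $e_1,\dots,e_\ell$ span a cube at an optimal partition $P$, where $\ell\ge2$. Lemma~\ref{lem:cube} gives movers $x_i\in e_i$. The presence of a pair depends on at most two coordinates, so can be read from the faces through $P$. Hence
\begin{equation}\label{eq:clique}
A=\{x_1,\dots,x_\ell\}\ \text{is a clique, and the cube is}\ (P_J)_{J\subseteq A}.
\end{equation}
Conversely, every clique with its vertices in distinct $2$-parts gives such a cube.

\begin{lemma}\label{lem:case3}
Under the assumptions of this subsection, $H\cong H'$.
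\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:optimal} and~\ref{lem:tame}, we may assume that no optimal partition maps to an optimal partition, and that both pairs are tame.

\textbf{Step 1: a symmetric configuration.} Assume $n-\chi\ge n'-\chi'$, and let $P$ be optimal. Each of the $n-\chi$ components of $N(\varphi(P))$ lies in a line through $\varphi(P)$. Choose a mover for each such line; these movers are distinct. At most $\chi'$ vertices of $H'$ are not chosen, and $\varphi(P)$ has $\chi'+1$ parts. So some part $A'=\{x_1',\dots,x_\ell'\}$ consists of chosen vertices.

Let $x_i'$ belong to the component $\varphi(N_{e_i})$. Performing all the moves $\varphi(s_{e_i})$ empties $A'$ and gives an optimal partition $P'$. The parts of $P'$ have size at most $2$, so the $x_i'$ lie in distinct $2$-parts $e_i'=\{x_i',y_i'\}$, and $\varphi(P)=P'_{A'}$. Apply~\eqref{eq:clique} to the preimage of the cube given by $A'$. We obtain $e_i=\{x_i,y_i\}$ and a clique $A=\{x_1,\dots,x_\ell\}$ such that
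\[
\varphi(P_J)=P'_{A'\setminus J'}\quad\text{for all }J\subseteq A,
\]
where $J'=\{x_i':x_i\in J\}$. For $\ell=1$ this is immediate, and we name the ends of $e_1$ so that $y_1$ has no slides. For every $\ell$, no $y_i$ or $y_i'$ has a slide. From now on the roles of $H$ and $H'$ are symmetric. In particular, every neighbour of $P_A$ retracts to $P_A$.

\textbf{Step 2: the neighbours of $P_A$.} Call the other $2$-parts of $P$, and their vertices, \emph{outer}. The moves at $P_A$ are the following:
\begin{itemize}
\item adding $x_i$ to $\{y_i\}$;
\item adding a vertex to a $1$-part of $P$, exactly as in the slides of $P$;
\item \emph{inward} moves, which add an outer vertex to $A$ or to some $\{y_i\}$.
\end{itemize}
The components of $N(P_A)$ correspond to the $x_i$ and to the outer vertices that can move.

Let $\ell\ge2$. If an outer vertex $z$ is adjacent to all of $A\setminus\{x_i\}$, then it is adjacent to $x_i$. Indeed, $P_A$ and $P_{(A\setminus\{x_i\})\cup\{z\}}$ have a common neighbour other than $P_{A\setminus\{x_i\}}$, and by Observation~\ref{obs:common} it is $P_{A\cup\{z\}}$.

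We claim that each outer part $f$ has an inward move, and has one to $A$ if $\ell\ge3$. If $\ell=1$, then $P'_{A'}$ retracts to $P'$, so $s_f$ and $s_{e_1}$ do not clash, and the claim follows. Let $\ell\ge2$. The vertex $\varphi(s_f)$ is a move of an outer vertex at $P'_{A'}$. After relabelling, its target is none of $\{y_2'\},\dots,\{y_\ell'\}$. It therefore spans a cube with $\varphi(s_{e_2}),\dots,\varphi(s_{e_\ell})$. By~\eqref{eq:clique}, some clique meets each of $f,e_2,\dots,e_\ell$. If $\ell\ge3$, it contains $x_2,\dots,x_\ell$, since $x_ix_j$ is the only edge joining $e_i$ and $e_j$. If $\ell=2$, it contains $x_2$ or $y_2$. The claim now follows from the previous paragraph.

Hence $\deg P\le\deg P_A$. By symmetry,
\[
\deg P\le\deg P_A=\deg P'\le\deg P'_{A'}=\deg P.
\]
So each outer part has exactly one inward move. If this moves $z$, then the partner of $z$ is a leaf. Indeed, by Lemma~\ref{lem:retract} any other neighbour of the partner is a singleton of $P_A$. This would give a second inward move, or a slide forcing $z$ to be a leaf.

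Let $W$ be the set of these vertices $z$. Divide it into \emph{classes} $W_0,W_1,\dots,W_\ell$, according to whether the target is $A,\{y_1\},\dots,\{y_\ell\}$. The neighbours of $z$ in $e_1\cup\dots\cup e_\ell$ are exactly the vertices of its target.

\textbf{Step 3: counting clashes.} At $P$, there is one clash for each non-adjacent pair in $W$. If $\ell=2$, then $s_z$ also clashes with $s_{e_{3-i}}$ for each $z\in W_i$ with $i\in\{1,2\}$.

At $P_A$, there is one clash for each non-adjacent pair within a class. If $\ell=2$, the moves of $z$ and $x_i$ to $\{y_i\}$ also clash, for each $z\in W_i$ with $i\in\{1,2\}$.

There are no other clashes. So $P_A$ has at most as many clashes as $P$, and by symmetry equality holds. Therefore vertices in different classes are adjacent, and likewise in $H'$.

The bijection between the components of $N(P)$ and $N(P'_{A'})$ gives a bijection $z\mapsto z'$ from $W$ to $W'$. It preserves the number of attached leaves, which is the size of the component. It also preserves adjacency, which is the absence of a clash between components. Similarly $|N_{e_i}|=|N_{e_i'}|$.

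\textbf{Step 4: extending the bijection.} If $\ell\ge2$ and $W=W_0$, then $W'=W_0'$ by Steps 2 and 3, and we map $x_i,y_i$ to $x_i',y_i'$. This covers $\ell\ge3$.

Let $\ell=2$ and $W\ne W_0$. The clashes in Step 3 show that $W_0,W_1,W_2$ map to $W_0',W_2',W_1'$ respectively. Say $W_1\ne\emptyset$. Then $e_1$ and $e_2'$ contain no leaf, so have no slides. Hence $e_1'$ and $e_2$ have no slides either. We map $x_i,y_i$ to $x_{3-i}',y_{3-i}'$.

Let $\ell=1$, and suppose $z_0\in W_0$ and $z_1\in W_1$. By~\eqref{eq:clique}, the splits $s_{e_1},s_{z_0},s_{z_1}$ span no cube. Their images are $P'$ and moves of the adjacent vertices $z_0'$ and $z_1'$. These would span a cube at $P'_{A'}$ if either move had a $1$-part of $P'$ as its target, or if the targets coincided. So $z_0'$ and $z_1'$ lie in different classes. The division of $W$ into two classes is thus preserved. Neither $e_1$ nor $e_1'$ has slides, so $H\cong H'$. The same holds by symmetry if both classes of $W'$ are non-empty.

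In the remaining case, one end of $e_1$ is a leaf, and the other is adjacent to all of $W$ and to $|N_{e_1}|-1$ singletons. The same description applies to $e_1'$, so again $H\cong H'$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sub:end}

Consider the Hamming graph on $\prod_{i=1}^m\{0,\dots,a_i\}$, in which vectors are adjacent when they differ in one coordinate. For $H=\Lambda(a_1,\dots,a_m)$ we have $\chi=\sum a_i$. Let coordinate $i$ record which leaf shares a part with $i$, using $0$ if none does. This gives the following descriptions of $\B$ as an induced subgraph of the Hamming graph.

\begin{observation}\label{obs:hamming}
If $H=\Lambda(a_1,\dots,a_m)$ and $\sigma=1$, then $\B$ consists of the vectors whose zero coordinates form a possibly empty clique of $\Lambda$. If $H=S(a_1,\dots,a_m)$, then $\B$ consists of the vectors with at most $\sigma$ zeros.
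\end{observation}

Call a graph \emph{well labelled} if its edges can be labelled so that opposite edges of each square have equal labels, and two incident edges have equal labels exactly when they lie in a triangle. Induced subgraphs of Hamming graphs are well labelled by coordinates. A well labelled graph has no diamond and no induced $K_{2,3}$.

\begin{lemma}\label{lem:labelled}
Suppose $\sigma=1$ and $H\not\cong K_3$. If $\B'$ is well labelled and has no folded cubes, then $(G,k)$ is tame.
\end{lemma}
\begin{proof}
The graph $\B$ has no folded cubes by Lemmas~\ref{lem:folded} and~\ref{lem:tetra}, and no irregular squares by Lemma~\ref{lem:square}. In configuration~\eqref{eq:config}, the edges $Ps_u$ and $Ps_x$ would both have the label of $R_uR_x$, although $s_u$ and $s_x$ are not adjacent.
\end{proof}

Three neighbours of $X$ form a \emph{hollow triple} if any two lie on a square with $X$, but the three span no cube at $X$. For a star forest, the hollow triples are exactly the triples of moves creating zeros at a vector with $\sigma-2$ zeros. For a leaf extension with $\sigma=1$ there are none.

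Let $(G,k)$ be tame and $P$ optimal, and suppose $H$ is not a leaf extension. Then some $2$-part $e=\{u,v\}$ contains no leaf. Any edges $ux$ and $vy$ leaving $e$ lead to different $2$-parts, and
\begin{equation}\label{eq:hollow}
P,\ P_{ux},\ P_{vy}\quad\text{form a hollow triple at }s_e.
\end{equation}
Indeed, the squares are completed by $s_x$, $s_y$ and $ux|vy$, and a cube would contradict~\eqref{eq:clique}.

\begin{lemma}\label{lem:forest}
Suppose $\sigma=1$, $H\not\cong K_3$, $H'=S(a_1,\dots,a_m)$ and $2\le\sigma'\le m$. Then the two pairs are as in case 2 or case 3 of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:labelled}, $(G,k)$ is tame. Let $P$ be optimal. If $H$ is a leaf extension, there are no hollow triples, so $\sigma'=m$ and $\B'$ is the whole Hamming graph. Then $N(P)$ has components of sizes $a_1,\dots,a_m$ and no clashes. So $H\cong K_m(a_1,\dots,a_m)$.

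Otherwise take $e$ as in~\eqref{eq:hollow}. Then $\varphi(s_e)$ has $\sigma'-2$ zeros and $\varphi(P)$ has $\sigma'-1$. So $N(P)$ again has components of sizes $a_1,\dots,a_m$. The move from $\varphi(P)$ to $\varphi(s_e)$ removes a zero, so clashes with nothing. Each of the other $m-1$ parts of size $2$ is therefore joined to $e$, and gives a move to $\{u\}$ or $\{v\}$ at $s_e$.

By~\eqref{eq:hollow}, the images of these moves all create zeros. Any three of them would thus form a hollow triple. But three such moves with no clash can be performed together in $\B$, and span a cube. Hence $m=3$ and $\sigma'=2$. At $\varphi(P)$ the two moves creating zeros clash, so no edge joins the other two $2$-parts. As $e$ has no slides, $H\cong D(a,b)$ and $H'\cong S(a,b,1)$ for some $a,b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the `if' direction. In case 1 both graphs are $K_4$. In case 2 both are the whole Hamming graph, by Observation~\ref{obs:hamming}. In case 3, let $xuvy$ be the path in $D(a,b)$. The vertices of $\B_{k_1}(G_1)$ are the matchings of $D(a,b)$ with at least two edges. Encode one by $(i,j,h)$. Here $i$ and $j$ record the leaves matched to $x$ and $y$, with $0$ for none, while $h=0$ if $uv$ is used and $h=1$ otherwise. When $h=1$, both $x$ and $y$ must be matched. So this is a bijection onto the triples other than $(0,0,0)$. Two matchings differ by a star exactly when their triples differ in one coordinate. By Observation~\ref{obs:hamming}, we obtain $\B_{k_2}(G_2)$.

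For the `only if' direction, let $\sigma,\sigma'\ge1$ and $H\not\cong H'$. Suppose first that $H\cong K_3$ and $\sigma=1$, so that $\B'\cong K_4$. An optimal partition of $H'$ has a connected neighbourhood, so it has just one non-singleton part, of size at most $3$. Size $3$ would leave no room for transfers and give $H'\cong K_3$. So $H'$ is a star, and we are in case 1. By symmetry, we may now assume that neither pair is $(\comp{K_3},2)$.

By Lemma~\ref{lem:case1}, there are no double diamonds. By Lemmas~\ref{lem:case2} and~\ref{lem:case3}, we may assume $\sigma'\ge2$. So all components of $H'$ are stars or triangles, by Lemma~\ref{lem:exists}. If $\sigma=1$, there are no full blocks in $\B$, and hence none in $\B'$. Then $H'$ is a star forest and Lemma~\ref{lem:forest} applies.

Finally, suppose $\sigma\ge2$, so that all components of $H$ are also stars or triangles. A \emph{fibre} is a maximal set of vertices of $\B$ agreeing outside one component of $H$. Each triangle of $\B$ lies in a fibre, and each fibre is a clique or a full block. So the fibres with edges can be recognised as the classes of edges linked by triangles. Choose a vertex maximising the total number of edges in the fibres through it. The fibres through an optimal partition are entire factors of $\B(G)$, so the same holds for the chosen vertex. These factors are $K_{a+1}$ for a component $S(a)$, and $K_5$ minus an edge for a triangle. They determine $H$, so $H\cong H'$, a contradiction.
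\end{proof}

\section{Proof of Theorem~\ref{thm:chi}}

We keep the notation of the previous section.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Suppose $H=\Lambda(a_1,\dots,a_m)$ and $\sigma=1$. Form $H'$ by adding a vertex $w$ adjacent to exactly the vertices of $\Lambda$. Then $\chi'=\chi+1$, and each part of an optimal partition of $H'$ contains either $w$ or one of the attached leaves. Deleting $w$ gives an isomorphism from $\B_{\chi'}(G')$ to $\B$. The other two cases of the theorem reduce to this one, by cases 1 and 2 of Theorem~\ref{thm:main}.

Conversely, let $\sigma\ge1$ and $\sigma'=0$. Since $\B$ has more than one vertex, $G'$ is not complete, and we may delete its universal vertices. All vertices of $\B'$ have the same number of parts. So $\B'$ has no double edges and no folded cubes. It has no irregular squares either, as each form in Lemma~\ref{lem:square} yields partitions with different numbers of parts. Hence $\B'$ is well labelled by movers.

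If two moves at a vertex of $\B'$ lie on a square, their movers are distinct, and are adjacent whenever the targets coincide. Three moves which pairwise lie on squares can therefore be performed together, and they span a cube. So $\B'$ has no hollow triples.

It follows that $\B$ has no diamonds and no hollow triples. If $\sigma\ge2$, then $H$ is a star forest by Lemma~\ref{lem:exists}, since a triangle component would give a full block. The absence of hollow triples then forces $k=n$. If $\sigma=1$ and $H\not\cong K_3$, then $(G,k)$ is tame by Lemma~\ref{lem:labelled}, and $H$ is a leaf extension by~\eqref{eq:hollow}.
\end{proof}

\end{document}
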